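\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{titlepage}
\vspace*{15mm}
\begin{center}
{\Large Nonlinear bounds on the perfectly conducting limit}\\
\vspace{5mm}
{\Large of relativistic anomalous magnetohydrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15mm}
\centerline{\large Abstract}
\vskip 0.5cm
\noindent
The perfectly conducting limit of a radiation plasma coupled to a gauge field and to a pseudoscalar is controlled at the level of solutions, with full backreaction and without any expansion in gradients. If $\varepsilon$ is the magnetic diffusivity in units of the scale of the flow and $\lambda$ is the anomalous coupling, the relevant parameter is $\kappa=\varepsilon\lambda^2$. When $\varepsilon$ and $\kappa$ vanish, finite-energy solutions obeying the second law converge to the smooth ideal solution with the same initial data. For bounded, quasi-neutral solutions the condition on $\kappa$ is also necessary. At finite $\kappa$ the anomaly survives as a friction, even though it disappears from the magnetic diffusivity equation, and the limit is reached with an error of optimal order $\varepsilon(1+\lambda)$. The same method gives a sharp bound on the amplification of the gauge field, valid for every conductivity, amplitude and velocity field. For arbitrary three-dimensional perturbations of the boost-invariant flow the bound is uniform in time.
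\end{titlepage}

A conducting liquid carrying a current $\mu\,\vec{b}$ along its own magnetic field is unstable. Helical modes with wavenumber below $\mu$ grow, and for small diffusivity $\eta$ the energy of the fastest one increases at the rate $\eta\mu^2/2$ \cite{one}. Such a current is induced by a chiral density or by a rolling pseudo Nambu-Goldstone field, which is in turn damped at a rate proportional to $\eta\, b^2$ \cite{two}. Giovannini \cite{three} put this system, known as anomalous magnetohydrodynamics (AMHD), in generally covariant form and expanded it in inverse powers of the conductivity. He found that the anomalous terms drop out of the diffusivity equation as $\eta\to0$, leaving the ideal theory of Lichnerowicz \cite{four}, and he illustrated the suppression with a Gaussian solution on a boost-invariant flow. The theory has since been rebuilt as a joint expansion in gradients and in the anomaly coefficient \cite{five}, extended to further currents and to the inertia of the pseudoscalar \cite{six}, and solved in other boost-invariant configurations, with and without the anomaly \cite{seven}. To our knowledge no estimate is available for the distance between a solution of the full system and an ideal one. The matter is delicate because the limit is singular and the usual resistive equations are only weakly hyperbolic \cite{eight}. The related convergence theorems of Ref.~\cite{nine} concern a different limit, the removal of the displacement current in non-relativistic fluids without anomaly.

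We shall prove three results. Equation (\ref{first}) turns the formal limit of Ref.~\cite{three} into an estimate on solutions, which may contain shocks and arbitrarily large Lorentz factors. Equation (\ref{second}) identifies, with the optimal error, the different limit reached when the coupling grows as $\eta^{-1/2}$. Equations (\ref{third}) and (\ref{bjorken}) bound the nonlinear amplification of the field. The tool is the relative entropy of Dafermos and DiPerna, later adapted to relaxation limits and to unbounded solutions \cite{ten}. Its covariant version goes back to Ruggeri and Strumia and, around equilibrium, it is the information current of relativistic thermodynamics \cite{eleven}. What makes it effective here is that the charge density and the Ohmic current cancel from its balance, except in the Joule term.

Let the metric be smooth and prescribed, and let space-time be foliated, for $0\le t\le t_*$, by compact spacelike slices $\Sigma_t$ without boundary and with future unit normal $n^\mu$. The fluid has four-velocity $u^\mu$, pressure $p=T^4$, energy density $\rho=3p$ and entropy density $s=4T^3$. As in Ref.~\cite{three} the conductivity is proportional to the temperature, so that\footnote{The signature is $(+,-,-,-)$. Lengths are in units of the scale $L$ of the flow, temperatures in units of a reference value $T_0$ and energy densities in units of the pressure $p_0$ at $T_0$. In the notation of Ref.~\cite{three}, $F_{\mu\nu}=Y_{\mu\nu}/\sqrt{4\pi}$, $\eta=1/(4\pi\sigma_c)$ and $\lambda=\alpha_B/M$, which we take non-negative. Restoring units, $\varepsilon=\eta(T_0)/L$ and $\kappa=\eta(T_0)\,L\,p_0\,(\alpha_B/M)^2$.}
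\begin{equation}
\eta=\frac{\varepsilon}{T},\qquad \kappa\equiv\varepsilon\lambda^2,\qquad
\beta^\mu\equiv\frac{u^\mu}{T},\qquad a\equiv\beta^\mu\partial_\mu\psi ,
\end{equation}
where $\lambda$ couples the pseudoscalar $\psi$ to the gauge field. The comoving fields are $E^\mu=F^{\mu\nu}u_\nu$ and $B^\mu=\widetilde F^{\mu\nu}u_\nu$, with $\widetilde F^{\mu\nu}=B^\mu u^\nu-B^\nu u^\mu-\epsilon^{\mu\nu\rho\sigma}u_\rho E_\sigma$. We write $\langle X,Y\rangle=-X_\alpha Y^\alpha$ and, for spacelike vectors, $X^2=\|X\|^2=\langle X,X\rangle$. Single bars denote the Euclidean norm of the components in an orthonormal frame adapted to $n^\mu$. Postponing the vortical coupling, the equations of AMHD are
\begin{gather}
\nabla_\mu\bigl(T^{\mu\nu}+{\cal T}^{\mu\nu}[F]+{\cal S}^{\mu\nu}\bigr)=0,\qquad
\nabla_\mu\widetilde F^{\mu\nu}=0,\nonumber\\
\nabla_\mu\nabla^\mu\psi+W'(\psi)=X\equiv\lambda\langle E,B\rangle, \label{cons}\\
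J^\nu\equiv\nabla_\mu F^{\mu\nu}=\frac{T}{\varepsilon}E^\nu+\lambda T a\,B^\nu+q\,u^\nu+\lambda N^\nu,\qquad
N^\nu=\epsilon^{\mu\nu\rho\sigma}\partial_\mu\psi\,u_\rho E_\sigma . \label{amp}
\end{gather}
Here $T^{\mu\nu}=p\,(4u^\mu u^\nu-g^{\mu\nu})$, ${\cal T}^{\mu\nu}[F]$ is the Maxwell tensor, and ${\cal S}^{\mu\nu}$ is the energy-momentum tensor of $\psi$. The potential is smooth, with $|W''|\le m^2$ for some $m>0$ and with $W'''$ bounded. Equation (\ref{amp}) is the sum of the Ohmic, convective and anomalous currents, the last being $-\lambda\,\partial_\mu\psi\widetilde F^{\mu\nu}$, and $q=u_\nu J^\nu$ is the total comoving charge density. For smooth solutions, projecting the energy-momentum balance on $u_\nu$ gives $\nabla_\mu(su^\mu)=E^2/\varepsilon$. Shocks produce additional entropy, so we only require
\begin{equation}
\nabla_\mu(s\,u^\mu)\ge E^2/\varepsilon . \label{law}
\end{equation}
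A configuration is called {\em admissible} if it has finite energy and satisfies Eqs.~(\ref{cons}) and (\ref{law}) in the weak sense.\footnote{Precisely: $T>0$, the integrals over $\Sigma_t$ of $|T^{\mu\nu}|$, $|F|^2$, $|\partial\psi|^2$ and $\psi^2$ are bounded in time, and $E^2$ is integrable. The equations hold after multiplication by a smooth test field, non-negative for Eq.~(\ref{law}), and integration by parts between $\Sigma_0$ and almost any $\Sigma_t$. The estimates below hold for almost every $t$, as long as the configuration exists.} Equation (\ref{amp}) is not part of this definition and will be invoked explicitly when needed.

An admissible configuration will be compared with a smooth solution, denoted by a bar, of the perfectly conducting system
\begin{gather}
\bar F^{\mu\nu}\bar u_\nu=0,\qquad \nabla_\mu\widetilde{\bar F}{}^{\mu\nu}=0,\qquad
\nabla_\mu\bar T^{\mu\nu}=\bar F^{\nu\alpha}\bar J_\alpha-\bar X\,\partial^\nu\bar\psi,\nonumber\\
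\nabla_\mu\nabla^\mu\bar\psi+W'(\bar\psi)=\bar X\equiv-\bar\kappa\,\bar a\,\bar B^2, \label{limit}
\end{gather}
where $\bar J^\nu=\nabla_\mu\bar F^{\mu\nu}$, $\bar T>0$ and $\bar\kappa\ge0$ is a constant. For $\bar\kappa=0$ this is the theory of Lichnerowicz together with a decoupled scalar. For $\bar\kappa>0$ the flux is still frozen, but $\psi$ feels the friction known from Ref.~\cite{two} and passes its energy and momentum to the fluid. Writing $\delta F=F-\bar F$, and similarly for the other fields, we define the current
\begin{align}
H^\mu&=\bar p\,\bar\beta^\mu+T^{\mu\nu}\bar\beta_\nu-s\,u^\mu+\bigl({\cal T}^{\mu\nu}[\delta F]+{\cal R}^{\mu\nu}\bigr)\bar\beta_\nu, \label{H}\\
{\cal R}^{\mu\nu}&=\partial^\mu\delta\psi\,\partial^\nu\delta\psi-g^{\mu\nu}\Bigl(\tfrac12\partial_\alpha\delta\psi\,\partial^\alpha\delta\psi-U\Bigr),\nonumber\\
U&=W(\psi)-W(\bar\psi)-W'(\bar\psi)\,\delta\psi+m^2\delta\psi^2,\nonumber
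\end{align}
its density $h=n_\mu H^\mu$, and ${\cal H}(t)=\int_{\Sigma_t}h$. From now on $C$ and $c$ are positive constants that depend on the geometry, on $W$, on $t_*$ and on bounds for the barred fields and their derivatives, but not otherwise on $\varepsilon$ or $\lambda$.

To see that ${\cal H}$ measures a distance, set $\vartheta=T/\bar T$ and $w=(n\cdot u)/(n\cdot\bar u)$. The first three terms of Eq.~(\ref{H}) contribute $h_f=\bar T^3(n\cdot\bar u)\,[1+\vartheta^4(4w\,u\cdot\bar u-1)-4\vartheta^3w]$ to $h$. The vector $u-w\bar u$ is orthogonal to $n$, and $\|u-w\bar u\|^2=2w\,u\cdot\bar u-1-w^2$. Hence $h_f$ is a sum of squares:
\begin{equation}
h_f=\bar T^3(n\cdot\bar u)\Bigl[(1-\vartheta^2)^2+2\vartheta^2(1-\vartheta w)^2+2\vartheta^4\|u-w\bar u\|^2\Bigr]. \label{squares}
\end{equation}
Let $\Omega$ be the region where $1/2\le\vartheta\le2$ and $w\le4$. In $\Omega$, and more generally wherever $T$, $1/T$ and $n\cdot u$ are bounded, Eq.~(\ref{squares}) gives $h_f\ge c\,|\delta\beta|^2$. Outside $\Omega$ the bracket exceeds $c\,(1+\vartheta^4w^2)$. Indeed, if $\vartheta\notin[1/2,2]$ its first term exceeds $c\,(1+\vartheta^4)$, while $\vartheta^4w^2\le2\vartheta^2(1-\vartheta w)^2+2\vartheta^2$. If instead $\vartheta\in[1/2,2]$ and $w>4$, its second term exceeds $\vartheta^4w^2/2\ge1/2$. Since $|T^{\mu\nu}|\le C\vartheta^4w^2$, since $n$ and $\bar\beta$ are future timelike, and since $m^2\delta\psi^2/2\le U\le3m^2\delta\psi^2/2$, we conclude that
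\begin{equation}
C\,h\ \ge\ |\delta F|^2+|\partial\delta\psi|^2+\delta\psi^2+
\begin{cases}|\delta\beta|^2&\text{in }\Omega,\\ 1+|T^{\mu\nu}|&\text{outside }\Omega.\end{cases} \label{coer}
\end{equation}

The divergence of $H^\mu$ follows from three identities. The first is $\partial(p\beta^\mu)/\partial\beta_\nu=-T^{\mu\nu}$, which gives $\nabla_\mu(\bar p\bar\beta^\mu)=-\bar T^{\mu\nu}\nabla_\mu\bar\beta_\nu$. The other two are obtained from $\nabla_\mu{\cal T}^{\mu\nu}[F]=-F^{\nu\alpha}J_\alpha$, valid for any closed two-form, and from the two scalar equations:
\begin{align}
\nabla_\mu\bigl({\cal T}^{\mu\nu}[\delta F]-{\cal T}^{\mu\nu}[F]\bigr)&=F^{\nu\alpha}\bar J_\alpha+\bar F^{\nu\alpha}\delta J_\alpha, \label{id1}\\
\nabla_\mu\bigl({\cal R}^{\mu\nu}-{\cal S}^{\mu\nu}\bigr)&=-X\,\partial^\nu\bar\psi-\bar X\,\partial^\nu\delta\psi+\xi^\nu, \label{id2}
\end{align}
where $\xi^\nu=[W'(\psi)-W'(\bar\psi)-W''(\bar\psi)\delta\psi]\,\partial^\nu\bar\psi+2m^2\delta\psi\,\partial^\nu\delta\psi$. The tensors differentiated on the left are affine in $F$, $\psi$ and $\partial\psi$ with smooth coefficients, apart from the term $m^2\delta\psi^2g^{\mu\nu}$, whose gradient is integrable. Both identities therefore remain true for weak solutions. When Eq.~(\ref{id1}) is contracted with $\bar\beta_\nu$ the unknown current $\delta J$ disappears, because $\bar\beta_\nu\bar F^{\nu\alpha}=0$. Adding and subtracting $({\cal T}^{\mu\nu}[F]+{\cal S}^{\mu\nu})\bar\beta_\nu$ in Eq.~(\ref{H}), and using Eqs.~(\ref{cons}) and (\ref{law}), we find
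\begin{align}
\nabla_\mu H^\mu&\le-\frac{E^2}{\varepsilon}-\lambda\bar a\,\langle E,B\rangle+\Lambda+Q, \label{master}\\
\Lambda&=(T^{\mu\nu}-\bar T^{\mu\nu})\nabla_\mu\bar\beta_\nu+\bar\beta_\nu\,\delta F^{\nu\alpha}\bar J_\alpha-\bar X\,\bar\beta^\nu\partial_\nu\delta\psi,\nonumber\\
Q&=\bigl({\cal T}^{\mu\nu}[\delta F]+{\cal R}^{\mu\nu}\bigr)\nabla_\mu\bar\beta_\nu+\bar\beta_\nu\xi^\nu .\nonumber
\end{align}
By Eq.~(\ref{coer}), $|Q|\le Ch$ everywhere and $|\Lambda|\le Ch$ outside $\Omega$. Inside $\Omega$ we apply Taylor's theorem to $T^{\mu\nu}(\beta)$. The derivative $\partial T^{\mu\nu}/\partial\beta_\rho$ is a second derivative of $-p\beta^\mu$, so it is symmetric in $\nu$ and $\rho$. The first term of $\Lambda$ thus equals $\delta\beta_\nu\nabla_\mu\bar T^{\mu\nu}+O(h)$, and the divergence is given by Eq.~(\ref{limit}). Moreover
\[
\delta\beta_\nu\bar F^{\nu\alpha}+\bar\beta_\nu\delta F^{\nu\alpha}=-\frac{E^\alpha}{T}-\delta\beta_\nu\delta F^{\nu\alpha},\qquad
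\delta\beta^\nu\partial_\nu\bar\psi+\bar\beta^\nu\partial_\nu\delta\psi=\delta a-\delta\beta^\nu\partial_\nu\delta\psi ,
\]
so that
\begin{equation}
\Lambda=\frac{\langle E,\bar J\rangle}{T}-\bar X\,\delta a+O(h)\qquad\text{in }\Omega. \label{Lambda}
\end{equation}

The anomalous term in Eq.~(\ref{master}) must now be balanced against the Joule term. The comoving field $\|B\|$ is not controlled by the energy when the Lorentz factor is large, but the Lorentz invariants are. Let $I=\langle E,B\rangle$, $\Delta=B^2-E^2$ and $Z=\sqrt{\Delta^2+4I^2}$. Any observer measures fields with $Z^2=(b^2-e^2)^2+4(\vec e\cdot\vec b)^2\le(b^2+e^2)^2$. For the observer $n$ this says $Z\le2\rho_F$, where $\rho_F={\cal T}^{\mu\nu}[F]n_\mu n_\nu$. For the observer $u$ it says $2E^2\ge Z-\Delta$. Thus $-\mu I-\sigma E^2\le(-2\mu I+\sigma\Delta-\sigma Z)/2$ for any real $\mu$ and any $\sigma>0$, and the Cauchy-Schwarz inequality gives, whatever the velocity of the fluid,
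\begin{equation}
-\mu\,\langle E,B\rangle-\sigma E^2\le\Gamma(\mu,\sigma)\,\rho_F,\qquad
\Gamma(\mu,\sigma)=\sqrt{\sigma^2+\mu^2}-\sigma\le\frac{\mu^2}{2\sigma}. \label{inv}
\end{equation}

Take first $\bar\kappa=0$. Then $\Lambda\le C\|E\|+Ch$ everywhere, and $C\|E\|\le E^2/(4\varepsilon)+C^2\varepsilon$. Equation (\ref{inv}) with $\mu=\lambda\bar a$ and $\sigma=1/(2\varepsilon)$ bounds the anomalous term by $E^2/(2\varepsilon)+\kappa\bar a^2\rho_F$, and $\rho_F\le C(1+h)$. Therefore
\[
\nabla_\mu H^\mu+\frac{E^2}{4\varepsilon}\le C(1+\kappa)\,h+C(\varepsilon+\kappa).
\]
Denote by $\int_t$ the integral over the space-time region between $\Sigma_0$ and $\Sigma_t$. Gronwall's lemma gives the first result: {\em for all $\varepsilon>0$ and $\lambda\ge0$, every admissible configuration and every smooth solution of Eq.~(\ref{limit}) with $\bar\kappa=0$ satisfy}
\begin{equation}
{\cal H}(t)+\frac{1}{4\varepsilon}\int_t E^2\ \le\ \bigl[{\cal H}(0)+C(\varepsilon+\kappa)\,t\bigr]\,e^{C(1+\kappa)t}. \label{first}
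\end{equation}
If ${\cal H}(0)$, $\varepsilon$ and $\kappa$ tend to zero, the fluid, the gauge field and the pseudoscalar all converge to the ideal solution in the sense of Eq.~(\ref{coer}). This proves the conclusion of Ref.~\cite{three} at fixed coupling and extends it to any $\lambda=o(\varepsilon^{-1/2})$. Nothing has been assumed about the gradients, the Lorentz factor or the charge density of the resistive solution. Since Eq.~(\ref{amp}) has not been used, the estimate also covers anisotropic or field-dependent conductivities and Hall currents, provided Eq.~(\ref{law}) holds.

The vortical coupling $\lambda_\omega=\alpha_\omega/\sqrt{4\pi}$ of Ref.~\cite{three} involves derivatives of $u^\mu$, so we include it for smooth solutions only. The dual vorticity is $\widetilde\omega^{\alpha\beta}=\omega^\alpha u^\beta-\omega^\beta u^\alpha$. Equations (4) and (6) of that paper then add $-\lambda_\omega E_\alpha\omega^\alpha$ to $X$ and $\lambda_\omega(\psi/T)E_\alpha\nabla_\mu\widetilde\omega^{\mu\alpha}$ to the entropy production. With ${\cal P}^\alpha_\beta=\delta^\alpha_\beta-u^\alpha u_\beta$, the right side of Eq.~(\ref{master}) acquires the term
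\[
E_\alpha\Upsilon^\alpha\le\frac{E^2}{8\varepsilon}+2\varepsilon\Upsilon^2,\qquad
\Upsilon^\alpha=\lambda_\omega\Bigl(\bar a\,\omega^\alpha-\frac{\psi}{T}\,{\cal P}^\alpha_\beta\nabla_\mu\widetilde\omega^{\mu\beta}\Bigr).
\]
Equation (\ref{first}) stays true with $1/8$ in place of $1/4$ and with $2\varepsilon\int_t\Upsilon^2$ added inside the bracket. The vortical current thus disappears whenever this quantity tends to zero. In what follows $\lambda_\omega=0$.

The two dissipative terms of the diffusivity equation of Ref.~\cite{three} are of order $\varepsilon$ and $\varepsilon\lambda$. This suggests that the ideal theory is recovered as soon as
\begin{equation}
\zeta\equiv\varepsilon\,(1+\lambda)
\end{equation}
is small, but $\zeta$ vanishes also when $\varepsilon\to0$ at fixed $\kappa$. To analyze this regime we call an admissible configuration {\em bounded} if $T$, $1/T$, $n\cdot u$, $|F|$ and $|\partial\psi|$ do not exceed a constant $K$, and if Eq.~(\ref{amp}) holds weakly with a square integrable $q$. Let $\varepsilon\le1$, $\kappa\le\kappa_*$ and $\bar\kappa=\kappa$, and allow the constants to depend on $K$ and $\kappa_*$. Then Eq.~(\ref{Lambda}) holds everywhere, $|\delta\beta|+|\delta B|+|\delta a|\le C\sqrt h$, and $\zeta$, $\lambda\zeta$ and $\varepsilon(1+\lambda)^2$ are all bounded by $C$. Define
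\begin{equation}
G^\nu=\frac{{\cal P}^\nu_\alpha\bar J^\alpha}{T}-\lambda\bar a\,B^\nu,\qquad
D^\nu=E^\nu-\varepsilon\,G^\nu,\qquad V^\nu=\frac{\varepsilon\,\bar G^\nu}{\bar T},
\end{equation}
where $\bar G$ is $G$ evaluated on the barred fields. The vectors $G$ and $D$ are orthogonal to $u$, and $V$ is smooth and orthogonal to $\bar u$. Furthermore $|V|+|\nabla V|\le C\zeta$ and $|G-\bar G|\le C(1+\lambda)\sqrt h$. Equations (\ref{master}) and (\ref{amp}) become
\begin{align}
\nabla_\mu H^\mu&\le-\frac{D^2}{\varepsilon}-\langle D,G\rangle+\kappa\,\bar a\bar B^2\,\delta a+Ch, \label{m2}\\
\delta J^\nu&=\frac{T}{\varepsilon}D^\nu+\lambda T\,\delta a\,B^\nu+(q-u\cdot\bar J)\,u^\nu+\lambda N^\nu . \label{a2}
\end{align}
We contract Eq.~(\ref{a2}) with $V$, use $\langle\delta J,V\rangle=-\nabla_\mu(\delta F^{\mu\nu}V_\nu)+\delta F^{\mu\nu}\nabla_\mu V_\nu$, and add the outcome to Eq.~(\ref{m2}):
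\begin{align}
\nabla_\mu\bigl(H^\mu-\delta F^{\mu\nu}V_\nu\bigr)+\frac{D^2}{\varepsilon}\le{}&\langle D,\vartheta\bar G-G\rangle
+\delta a\,\bigl[\kappa\bar a\bar B^2+\vartheta\,\varepsilon\lambda\langle B,\bar G\rangle\bigr]\nonumber\\
&+(q-u\cdot\bar J)\langle u,V\rangle+\lambda\langle N,V\rangle-\delta F^{\mu\nu}\nabla_\mu V_\nu+Ch. \label{m3}
\end{align}
The first term on the right is at most $C(1+\lambda)\|D\|\sqrt h\le D^2/(4\varepsilon)+Ch$. In the second the friction cancels the leading part of $\bar G$, so that the bracket equals $\kappa\bar a\,(\bar B^2-\vartheta\langle B,\bar B\rangle)+O(\varepsilon\lambda)$ and the term is at most $C(h+\zeta\sqrt h)$. The third is at most $C(1+|q|)\,\zeta\sqrt h$, because $\langle u,V\rangle=\langle u-\bar u,V\rangle$. In the fourth we insert $E=D+\varepsilon(G-\bar G)+\bar TV$ into $N$. The last piece drops out by antisymmetry, and what remains is at most
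\[
C\lambda\zeta\bigl(\|D\|+\zeta\sqrt h\bigr)\le\frac{D^2}{4\varepsilon}+C\kappa\zeta^2+C\zeta\sqrt h .
\]
The fifth is at most $C\zeta\sqrt h$. Altogether the right side of Eq.~(\ref{m3}) does not exceed $D^2/(2\varepsilon)+Ch+C\zeta^2(1+q^2)$. Since $|n_\mu\delta F^{\mu\nu}V_\nu|\le h/2+C\zeta^2$, Gronwall's lemma gives the second result: {\em for $\varepsilon\le1$ and $\kappa\le\kappa_*$, every bounded configuration and every smooth solution of Eq.~(\ref{limit}) with $\bar\kappa=\kappa$ satisfy}
\begin{equation}
{\cal H}(t)+\frac1\varepsilon\int_t D^2\ \le\ C\Bigl[{\cal H}(0)+\zeta^2\Bigl(1+\int_t q^2\Bigr)\Bigr]. \label{second}
\end{equation}
At fixed $\kappa>0$ the solutions therefore converge to those of the system with friction, provided ${\cal H}(0)\to0$ and $\varepsilon\int_t q^2\to0$. The latter is a quasi-neutrality condition: it asks the charge density to be small compared with the Ohmic current, which is of order $\varepsilon^{-1/2}$. It holds identically for the longitudinal flows with transverse fields studied in Ref.~\cite{three}, where $q=0$. Note also that $D=0$ is the first-order expression of the electric field on which the expansions of Refs.~\cite{three,five} rest, with the current and $a$ evaluated on the limiting solution. For matching initial data and bounded $\int_tq^2$, Eq.~(\ref{second}) shows that its remainder is $O(\sqrt\varepsilon\,\zeta)$ in root mean square, while the terms retained are $O(\zeta)$.

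The condition $\kappa\to0$ in the first result cannot be relaxed. Consider a family of bounded configurations with a common $K$, with $\varepsilon\to0$ and with $\varepsilon\int_{t_*}q^2$ bounded, and make no assumption on $\kappa$. Suppose that ${\cal H}\to0$ initially and uniformly in time, relative to a solution with $\bar\kappa=0$ for which $\bar a\bar B^\mu$ is not identically zero. The total entropy of that solution is constant, so Eq.~(\ref{law}) implies $\varepsilon^{-1}\int_{t_*}E^2\to0$. Now test Eq.~(\ref{amp}) with $\sqrt\varepsilon\,V'_\nu$, where $V'=\chi\,\bar a\bar B\not\equiv0$ and $\chi\ge0$ is smooth and vanishes near $t=0$ and $t=t_*$. After an integration by parts the left side is $O(\sqrt\varepsilon)$. The Ohmic term tends to zero by the previous remark. So does the term in $q$, because $\langle u,V'\rangle=O(\sqrt h)$. We are left with
\[
\sqrt\kappa\int_{t_*}\bigl(Ta\,\langle B,V'\rangle+\langle N,V'\rangle\bigr)\to0 ,
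\]
where the integral tends to $\int_{t_*}\chi\,\bar T\bar a^2\bar B^2>0$. Hence $\kappa\to0$. {\em For such families, with ${\cal H}(0)\to0$, the theory of Lichnerowicz is the perfectly conducting limit if and only if $\varepsilon\lambda^2\to0$.}

An exact class of solutions shows that the hypotheses can be met and that the error in Eq.~(\ref{second}) is optimal. In a flat periodic box, with $W=0$ and the fluid at rest, take $\vec e=e(t)\,\hat v$ and $\vec b=b(t)\,\hat v$, where $\hat v=(\sin kz,\cos kz,0)$. The Poynting vector, the Lorentz force and $q$ all vanish, and Eqs.~(\ref{cons}) and (\ref{amp}) reduce to
\begin{equation}
\dot b=-k\,e,\qquad \dot e=k\,b-\frac{e}{\eta}-\lambda\dot\psi\,b,\qquad \ddot\psi=\lambda\,e\,b,\qquad \dot\rho=\frac{e^2}{\eta}. \label{helix}
\end{equation}
The energy $\rho+(e^2+b^2+\dot\psi^2)/2$ is conserved and $T$ cannot decrease. These solutions are therefore global and bounded, with $K$ independent of $\varepsilon$ and $\lambda$. Choose $k>0$, $b(0)>0$, $e(0)=0$ and $\dot\psi(0)<0$. The solution of Eq.~(\ref{limit}) with the same data has constant $\bar b$ and obeys $\ddot{\bar\psi}=-\kappa\bar b^2\dot{\bar\psi}/\bar T$, so that $\bar a\le-c$ on $[0,t_*]$. By Eq.~(\ref{second}), for small $\varepsilon$ the amplitude $G=k\bar b/T-\lambda\bar a\,b$ exceeds $c\,(1+\lambda)$, and $\int_0^tD\,dt'=O(\sqrt\varepsilon\,\zeta)$. Then $\bar b-b(t)=k\int_0^te\,dt'\ge c\,\zeta\,t-C\sqrt\varepsilon\,\zeta$, and ${\cal H}(t)$ is exactly of order $\zeta^2$.

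We finally turn to the amplification of the field, for which all constants can be made explicit. Let $W=0$, $m=0$, $\bar\kappa=0$ and $\bar F=0$, with $\bar u=n$. By Eq.~(\ref{squares}), $\bar Th$ is the sum of $\rho_F$ and of non-negative terms due to the fluid and to $\delta\psi$. Denote the spatial averages of $\rho_F$ and $\bar Th$ by $\varrho$ and $\Phi$. Then $\varrho\le\Phi$, with equality when only the gauge field is perturbed. Set $\mu=\lambda\dot{\bar\psi}$ and $\bar\eta=\varepsilon/\bar T$. Equations (\ref{master}) and (\ref{inv}) give
\begin{equation}
\nabla_\mu H^\mu\le\Gamma(\mu,1/\bar\eta)\,h+\Lambda+Q . \label{m4}
\end{equation}
For a uniform plasma at rest in a flat periodic box $\mu$ is constant and $\Lambda=Q=0$. This is the third result: {\em every admissible configuration satisfies}
\begin{equation}
\varrho(t)\le\Phi(t)\le\Phi(0)\,\exp\Bigl[\Bigl(\sqrt{\bar\eta^{-2}+\mu^2}-\bar\eta^{-1}\Bigr)\,t\Bigr]. \label{third}
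\end{equation}
The rate cannot be lowered. Take in Eq.~(\ref{helix}) $k=\mu/2$, $\lambda\dot\psi(0)=\mu$, $T(0)=\bar T$ and $e(0)=-\Gamma\,b(0)/\mu$. Using $\Gamma^2+2\Gamma/\bar\eta=\mu^2$, one finds $\dot\varrho=\Gamma\varrho$ at $t=0$ for any amplitude, and at all times in the weak-field limit. Thus $\Gamma$ is the rate of the fastest linear mode, and Eq.~(\ref{third}) says that it also bounds the nonlinear problem. Turbulence, relativistic motions, shocks and inhomogeneities of $\psi$ cannot push the energy above this exponential, and any initial stirring enters only through $\Phi(0)$.

Consider next the boost-invariant flow \cite{twelve}, with metric $d\tau^2-dx_\perp^2-\tau^2dy^2$ and periodic conditions in $x_\perp$ and $y$. As in Ref.~\cite{three}, the background has $\bar u=\partial_\tau$, $\bar T=T_i(\tau_i/\tau)^{1/3}$ and $\dot{\bar\psi}=\psi_i/\tau$, so that $\bar\eta=\eta_i(\tau/\tau_i)^{1/3}$ and $\mu=\lambda\psi_i/\tau$. No symmetry is imposed on the solution itself. In the orthonormal frame of the background any symmetric tensor obeys
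\[
\Theta^{\mu\nu}\nabla_\mu\bar\beta_\nu=\frac{\Theta^{00}-3\Theta^{33}}{3\tau\bar T}.
\]
The numerator vanishes for $\bar T^{\mu\nu}$. For $T^{\mu\nu}$ it equals $4p\,(|\vec u|^2-3u_3^2)$, which is at most $2\bar Th_f$ by the last term of Eq.~(\ref{squares}). For ${\cal T}^{\mu\nu}$ and ${\cal R}^{\mu\nu}$ it is at most $4\Theta^{00}$, since $|\Theta^{33}|\le\Theta^{00}$. Hence $\Lambda+Q\le4h/(3\tau)$. On the other hand ${\cal H}\propto\tau\Phi/\bar T\propto\tau^{4/3}\Phi$, and the two powers of $\tau$ compensate when Eq.~(\ref{m4}) is integrated. Using $\Gamma\le\bar\eta\mu^2/2$, we find that {\em every admissible configuration satisfies, for $\tau\ge\tau_i$,}
\begin{equation}
\varrho(\tau)\le\Phi(\tau_i)\,\exp\Bigl\{{\cal A}\Bigl[1-\Bigl(\frac{\tau_i}{\tau}\Bigr)^{2/3}\Bigr]\Bigr\}\le\Phi(\tau_i)\,e^{\cal A},\qquad
{\cal A}=\frac34\,\frac{\eta_i}{\tau_i}\Bigl(\frac{\alpha_B\psi_i}{M}\Bigr)^2 . \label{bjorken}
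\end{equation}

The coefficient $3/4$ is the best possible. The helical ansatz remains exact on this flow if $kz$ is replaced by $\nu y$. In Eq.~(\ref{helix}) one then sets $k=\nu/\tau$ and adds the dilution terms $b/\tau$, $e/\tau$, $\dot\psi/\tau$ and $4\rho/(3\tau)$ to the left sides. The choice $\nu=\lambda\psi_i/2$ keeps $k=\mu/2$ at all times. In the weak-field limit the growth rate $r=-ke/b$ of $\tau b$ obeys
\[
\dot r=\frac{\mu^2}{4}-\frac{r}{\bar\eta}-\frac{r}{\tau}-r^2 .
\]
Starting from $r=0$, it stays between $0$ and $\max(\bar\eta\mu^2/4)$. Multiplying by $\bar\eta$ and integrating by parts gives $\int r\,d\tau=\int\bar\eta\mu^2d\tau/4+O(\eta_i)$ on any finite interval, when $\eta_i\to0$ at fixed ${\cal A}$. In this limit $b^2(\tau)/b^2(\tau_i)$ tends to the first exponential in Eq.~(\ref{bjorken}) times $(\tau_i/\tau)^2$. For ${\cal A}>3$ this ratio reaches the value $(3/{\cal A})^3e^{{\cal A}-3}$. By comparison, the exponent in the energy density of the Gaussian solution of Ref.~\cite{three} never exceeds $(3\eta_i/2\tau_i)\,{\cal A}$, which vanishes in the same limit. That solution is thus not representative of the largest amplification, which can be made arbitrarily strong while both $\eta_i/\tau_i$ and $\eta_i\mu(\tau_i)$ tend to zero.

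To sum up, the fate of the anomalous current in a highly conducting relativistic plasma is decided by the diffusivity times the square of the coupling. When this product vanishes the ideal theory is recovered, as a consequence of the conservation laws, the pseudoscalar equation and the second law alone. When it stays finite, bounded quasi-neutral solutions converge instead to Eq.~(\ref{limit}) with friction. The same product fixes the largest amplification compatible with the nonlinear dynamics. The metric has been held fixed throughout, the vortical current has been controlled only under a condition on the vorticity, and an independent axial charge density has not been included. We have not proved the existence of resistive solutions for general data, nor identified the limit for $\kappa\to\infty$.

\end{document}
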